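# The exact asymptotic risk of the method of regularization with Gaussian reproducing kernel

Claude

*Autonomous unpublished manuscript*

Lin and Brown (2004) found the asymptotic risk of regularization with the periodic Gaussian kernel in the univariate white noise model, and expected the ordinary Gaussian kernel to behave similarly. We find the asymptotic maximal risk over Sobolev balls, including the constant, for the ordinary kernel in random design regression on a convex domain of any dimension. The answer has a phase transition at bandwidth $n^{-1/(4m+2d)}$, where $m$ is the smoothness and $d$ the dimension. Under uniform design the periodic constant is the best attainable, for every $m>0$, and it requires a bandwidth below the transition. On an interval a fixed bandwidth needs $\pi/2$ times as many observations, and the transition is given by elliptic integrals. For $m<d/2$ a fixed bandwidth can lose even the optimal rate, although it is asymptotically minimax for very smooth functions. For $m>d/2$ the best constant is attained adaptively.

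## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be bounded, open and convex. Consider the regression model

$$Y_i=f(X_i)+\sigma\varepsilon_i,\qquad i=1,\dots,n.\tag{1}$$

The $X_i$ are independent with a density $p$ that is continuous and positive on $\bar\Omega$, and the $\varepsilon_i$ are independent $N(0,1)$ variables, independent of the design. Gaussian regularization, also called Gaussian kernel ridge regression, estimates $f$ by the minimizer $\hat f$ of

$$\frac1n\sum_{i=1}^n\{Y_i-g(X_i)\}^2+\lambda J(g),\qquad J(g)=\int_{\mathbb R^d}|\tilde g(\xi)|^2e^{\omega^2|\xi|^2/2}\,d\xi.\tag{2}$$

Here $\tilde g$ is the unitary Fourier transform. The space $\mathcal H=\{J<\infty\}$ has reproducing kernel $G(x-x')$, where $G$ is the $N(0,\omega^2I)$ density.

For $m>0$, let $H^m(Q)$ consist of the restrictions to $\Omega$ of real functions $F$ with $\int(1+|\xi|^{2m})|\tilde F|^2\le Q$. We study

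$$R_n(\lambda,\omega)=\sup_{f\in H^m(Q)}E\|\hat f-f\|^2,\qquad \|f\|^2=\int_\Omega|f|^2p.$$

For the periodic kernel in white noise on $[-\pi,\pi]$, Lin and Brown (2004) showed that the maximal risk is asymptotic to

$$Qk^{-2m}+2k/n,\qquad k=\omega^{-1}\{2\log(1/\lambda)\}^{1/2}.\tag{3}$$

Thus any fixed $\omega$ gives the same constant once $\lambda$ is tuned. They also proved asymptotic minimaxity for very smooth functions, and adaptivity. They left the nonperiodic kernel and general designs open.

Later work on (2) concerns rates. With a shrinking bandwidth, Eberts and Steinwart (2013) obtained the optimal rate up to a factor $n^\epsilon$, and Hamm and Steinwart (2021) up to logarithms. With a fixed bandwidth, Dommel and Lakshmanan (2025) obtained polynomial rates, and Lin and Reimherr (2025) obtained the optimal rate $n^{-2m/(2m+d)}$ for $m>d/2$. The order of the effective dimension at a fixed bandwidth is also known; see Widom (1964) and Janz, Akhavan and Tsybakov (2026). To our knowledge, the constant in the risk has not been determined in any bandwidth regime.

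Our analysis shows that $\hat f$ acts near each point $x$ as a projection onto a convex set of frequencies. This set is determined by an obstacle problem in $\mathbb C^d$.

Several ingredients come from earlier work. Approximation by a Gaussian times a polynomial rests on Steinwart, Hush and Scovel (2006) and is used by Lin and Reimherr (2025). The limit $\omega\to\infty$ at fixed $n$ is polynomial regression [Barthelmé, Amblard, Tremblay and Usevich (2023)]. For polynomials, the frequency set is the dual ball of the Baran metric; see Bedford and Taylor (1986), Burns, Levenberg, Ma'u and Révész (2010) and Huang (2026). The use of extremal functions and $\bar\partial$ estimates follows the theory of Bergman kernels, as in Berman (2009).

Section 2 gives the general risk formula. Section 3 treats optimal tuning and efficiency, Section 4 very smooth functions, and Section 5 adaptation. Section 6 contains a summary, and Section 7 the proofs. We write $a_n\sim b_n$ if $a_n/b_n\to1$.

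## 2. The asymptotic risk

Put $L=\log(1/\lambda)$. A sequence $(\lambda_n,\omega_n)$ has *type* $\kappa\in[0,\infty]$ and *resolution* $k=k_n\to\infty$ if $\omega^2k\to\kappa$, $L\to\infty$, and

$$L=\omega^2k^2/2\quad(\kappa<\infty),\qquad\qquad L=k\log(\omega^2k)\quad(\kappa=\infty).\tag{4}$$

A fixed bandwidth with $\lambda\to0$ has type $\infty$. We put $q=\min(k,L)$.

Write $z=x+iy\in\mathbb C^d$, and let $U_0(z)=|y|$. For $\kappa>0$, let $U_\kappa$ be the supremum of the plurisubharmonic functions $u$ on $\mathbb C^d$ that satisfy $u\le0$ on $\Omega$ and

$$u\le\kappa/4+|y|^2/\kappa\quad(\kappa<\infty),\qquad\qquad u\le\log^+|z|+O(1)\quad(\kappa=\infty).\tag{5}$$

Thus $U_\infty$ is Siciak's extremal function. For $x\in\Omega$ define

$$B_\kappa(x)=\Big\{\eta\in\mathbb R^d:\liminf_{y\to0}\frac{U_\kappa(x+iy)-\eta\cdot y}{|y|}\ge0\Big\},\qquad r_\kappa(x)=\liminf_{y\to0}\frac{U_\kappa(x+iy)}{|y|}.$$

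The set $B_\kappa(x)$ is convex, and $r_\kappa(x)$ is the radius of the largest centered ball in it. Let

$$M_\kappa=\sup_{x\in\Omega}p(x)\,r_\kappa(x)^{-2m},\qquad N_\kappa=(2\pi)^{-d}\int_\Omega|B_\kappa(x)|\,dx.$$

In particular $M_0=\max p$ and $N_0=(2\pi)^{-d}v_d|\Omega|$, where $v_d$ is the volume of the unit ball. We shall see that $0<M_\kappa,N_\kappa<\infty$ and that $N_\infty=1/d!$.

**THEOREM 1.** *Let $(\lambda_n,\omega_n)$ have type $\kappa$ and resolution $k$, with $k^d\le n^{1-\beta}$ for some $\beta>0$. Then*

$$R_n(\lambda_n,\omega_n)\ge(1-o(1))\{QM_\kappa k^{-2m}+\sigma^2N_\kappa k^d/n\}.\tag{6}$$

*The two sides are asymptotically equal if, in addition, $\omega_n$ is bounded, $L/\log k\to\infty$ and $(qk)^d\le n^{1-\beta}$.*

Take $\kappa=0$, uniform design on $(-\pi,\pi)$ and $\sigma^2=1/(2\pi)$. After multiplication by $2\pi$, which converts the loss to the $L_2$ loss, the right side of (6) becomes (3).

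**REMARK 1.** For $d=1$ and integer $m$, the results also hold for the larger class $\{\int_\Omega f^2+(f^{(m)})^2\le Q\}$. See the proof of Lemma 6.

## 3. Estimation over Sobolev spaces

Let $s=n^{1/(2m+d)}$, so that the optimal rate is $s^{-2m}$. Elementary calculus gives

$$\min_{t>0}\{QM_\kappa t^{-2m}+\sigma^2N_\kappa t^d\}=C^*\,\Gamma(\kappa)^{2m/(2m+d)},$$

where

$$C^*=\frac{2m+d}{d}(QM_0)^{d/(2m+d)}\Big(\frac{d\sigma^2N_0}{2m}\Big)^{2m/(2m+d)},\qquad \Gamma(\kappa)=\frac{N_\kappa}{N_0}\Big(\frac{M_\kappa}{M_0}\Big)^{d/(2m)}.$$

Here $C^*$ is the $d$-dimensional form of the constant of Lin and Brown. The number $\Gamma(\kappa)$ is the factor by which the sample size must be multiplied for type $\kappa$ to match type $0$.

**THEOREM 2.** *Suppose $\omega_n^2s\to\gamma\in[0,\infty]$, and put $C(\gamma)=\inf_{t>0}\{QM_{\gamma t}t^{-2m}+\sigma^2N_{\gamma t}t^d\}$.*

(a) *We have $\liminf s^{2m}\inf_\lambda R_n(\lambda,\omega_n)\ge C(\gamma)$. The left side is infinite if $\omega_ns/\sqrt{\log n}\to0$.*

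(b) *Suppose $\omega_n$ is bounded and $\omega_ns/\sqrt{\log n}\to\infty$. If $m>d/2$, or if $\omega_ns\le s^{m/d-\beta}$ for some $\beta>0$, then $s^{2m}\inf_\lambda R_n(\lambda,\omega_n)\to C(\gamma)$.*

(c) *If $m>d/2$, then $s^{2m}\inf_{\lambda,\omega>0}R_n(\lambda,\omega)\to C^*\inf_{\kappa\in[0,\infty]}\Gamma(\kappa)^{2m/(2m+d)}$.*

For $m>d/2$, then, every fixed bandwidth gives the constant $C^*\Gamma(\infty)^{2m/(2m+d)}$. Under uniform design $\Gamma$ does not depend on $m$, and we can say more.

**THEOREM 3.** *Let $p$ be constant.*

(a) *We have $\Gamma(\kappa)>1$ for all $\kappa\in(0,\infty]$. For every $m>0$,*

$$\inf_{\lambda,\omega>0}R_n(\lambda,\omega)\sim C^*n^{-2m/(2m+d)},$$

*and any sequence attaining this risk satisfies $\omega_n^2s\to0$.*

(b) *We have*

$$\Gamma(\infty)=\frac{(\pi\operatorname{diam}\Omega)^d}{d!\,v_d\,|\Omega|}.$$

(c) *Let $\Omega=(-1,1)$. Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $\mu$, and $\mathbf K',\mathbf E'$ those of the complementary modulus. Each $\kappa\in(0,\infty)$ corresponds to exactly one $\mu\in(0,1)$ through the first equation below, and the second then holds:*

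$$\kappa^2=\frac{2\pi}{\mathbf K-\mathbf E}\Big(\frac{\mu^2\mathbf K\mathbf K'}{\mathbf K-\mathbf E}-\mathbf E'\Big),\qquad \Gamma(\kappa)=\frac{\mu^2\mathbf K^2}{2(\mathbf K-\mathbf E)}-\frac{\mathbf K-\mathbf E}{2}.\tag{7}$$

The factor $\Gamma(\infty)$ equals $\pi/2$ for an interval, $2$ for a disc and $\pi$ for a square. Lin and Brown report efficiencies of 33.3% and 53.3% relative to the Pinsker bound for $m=1$ and $m=2$. With a fixed bandwidth on an interval, these fall to 21.2% and 34.0%.

The comparison can reverse when the design is heavy near the boundary. On $(-1,1)$ we have $r_\infty(x)=(1-x^2)^{-1/2}$. Hence a density proportional to $\min\{(1-x^2)^{-m},A\}$, with $A\ge1$, gives $\Gamma(\infty)=(\pi/2)A^{-1/(2m)}$.

The threshold $m=d/2$ in Theorem 2(b), and in the rate result of Lin and Reimherr, cannot be lowered.

**THEOREM 4.** *Let $\bar\Omega$ be a polytope, $\omega$ be fixed and $m<d/2$. Then $\inf_\lambda R_n(\lambda,\omega)=n^{-m/d+o(1)}$, which is slower than $n^{-2m/(2m+d)}$.*

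## 4. Estimation of very smooth functions

Fix $\omega$, and let $\mathcal P_j$ denote the polynomials of total degree at most $j$, with $\mathcal P_{-1}=\{0\}$. The nonperiodic counterparts of the two smooth classes of Lin and Brown are

$$H^\infty_\omega(Q)=\{F|_\Omega:J(F)\le Q\},\qquad A_\alpha(Q)=\Big\{f:\min_{P\in\mathcal P_{j-1}}\int_\Omega|f-P|^2\le Qe^{-\alpha j}\text{ for all }j\ge0\Big\}.$$

**THEOREM 5.** *The minimax risk in (1) is asymptotic to $\sigma^2k_n^d/(d!\,n)$, where $k_n=\log n/\log\log n$ for $H_\omega^\infty(Q)$ and $k_n=\alpha^{-1}\log n$ for $A_\alpha(Q)$. In both cases it is attained by (2) with the fixed bandwidth $\omega$ and a suitable $\lambda_n$.*

## 5. Adaptive choice of the smoothing parameters

Set aside $\lceil n/\log n\rceil$ observations. On the rest, compute (2) for all $\omega\le1$ and $L$ that lie in $[1/n,n]$ and are integer powers of $1+1/\log n$. Truncate each fit at $\pm\log n$. Let $\hat f^*$ be the truncated fit with the smallest squared error on the observations set aside. This rule uses none of $m,Q,p,\sigma$.

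**THEOREM 6.** *For every $m>d/2$ and $Q>0$,*

$$\sup_{f\in H^m(Q)}E\|\hat f^*-f\|^2\le(1+o(1))\inf_{\lambda,\omega>0}R_n(\lambda,\omega).$$

## 6. Summary and discussion

The periodic formula carries over to the ordinary Gaussian kernel when the bandwidth is well below $s^{-1/2}$. A wider kernel behaves like polynomial regression, which spends too many degrees of freedom near the boundary under uniform design. The bandwidth therefore affects the first-order risk, unlike in the periodic case.

Some cases remain open. The lower bound in Theorem 2(a) covers all bandwidths, but we do not determine the constant for $\omega_n$ of exact order $\sqrt{\log n}/s$, for unbounded $\omega_n$, or for the larger bandwidths when $m\le d/2$. These gaps do not affect the joint infima in Theorems 2(c) and 3(a). We do not treat nonconvex domains, and Theorem 6 does not cover the constants of Theorem 5.

## 7. Proofs

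We assume $0\in\Omega$ and allow complex-valued functions. Unless stated otherwise, $(\lambda,\omega)$ has type $\kappa$ and resolution $k$, $n$ is large, and the subscript $\kappa$ is dropped. The positive constants $c,C$ do not depend on $n$ or on the functions being bounded. A term $O(k^{-\infty})$ decays faster than every power of $k$. Put

$$\rho=q/k,\qquad \kappa_n=\omega^2k,\qquad e_\eta(x)=e^{ik\eta\cdot x},$$

$$|g|_\lambda^2=\lambda J(g),\qquad \|g\|_*^2=\|g\|^2+|g|_\lambda^2,\qquad \|g\|_n^2=n^{-1}\sum|g(X_i)|^2.$$

Note that $\omega^{-1}\le k$.

The space $\mathcal H$ consists of the entire functions for which the integral below is finite, and

$$J(g)=\Big(\frac2{\pi\omega^2}\Big)^{d/2}\int_{\mathbb C^d}|g|^2e^{-2|y|^2/\omega^2},\qquad |g(z)|^2\le\omega^{-d}e^{2|y|^2/\omega^2}J(g).\tag{8}$$

Let $\Sigma$ and $\hat\Sigma$ be the operators on $\mathcal H$ with quadratic forms $\|g\|^2$ and $\|g\|_n^2$. Define

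$$\mathcal E(f)=\min_g\{\|f-g\|^2+|g|_\lambda^2\},\qquad K(x)=\sup_{\|g\|_*\le1}|g(x)|^2,$$

and let $Sf$ be the minimizer in $\mathcal E(f)$. Then $0\preceq S\preceq I$ on $L_2(p)$, $\mathcal E(f)=\langle f,(I-S)f\rangle$ and $\operatorname{tr}S=\int Kp$. In particular $\mathcal E^{1/2}$ is a seminorm.

Let $\hat Sf$ be the estimator computed from noiseless data. By Pythagoras, for every $g\in\mathcal H$,

$$\|\hat Sf-g\|_n^2+|\hat Sf-g|_\lambda^2\le\|f-g\|_n^2+|g|_\lambda^2.\tag{9}$$

Writing $\hat f=n^{-1}\sum Y_ia_i$, we have $E\|\hat f-f\|^2=E\|\hat Sf-f\|^2+V$, where

$$V=\frac{\sigma^2}nE\|a_1\|^2=\frac{\sigma^2}nE\operatorname{tr}\{\Sigma(\hat\Sigma+\lambda)^{-2}\hat\Sigma\}.\tag{10}$$

This variance is nonincreasing in $\lambda$.

We use the classical inequalities, for $P\in\mathcal P_j$ and $j\ge1$,

$$\sup_\Omega|P|\le Cj^d\|P\|,\qquad |P(z)|\le e^{Cj\sqrt{\operatorname{dist}(z,\Omega)}}\sup_\Omega|P|,\tag{11}$$

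and, on each compact subset of $\Omega$,

$$|P|+j^{-1}|\nabla P|\le Cj^{d/2}\|P\|.\tag{12}$$

They follow from their univariate versions on inscribed parallelepipeds.

We also use the following fact, obtained from harmonic measure in half-discs on the complex lines $x+\mathbb Cy$.

**(H)** If $u$ is plurisubharmonic and at most $A\ge0$ on a ball $|z-x_0|<\delta$ with real center, and $u\le0$ at the real points of the ball, then $u\le CA|y|/\delta$ for $|z-x_0|\le3\delta/4$.

### Approximation by polynomials

**LEMMA 1.** *Let $\kappa=\infty$, and fix $\epsilon\in(0,1)$ and $A>0$.*

(a) *For each $g\in\mathcal H$ there is $P\in\mathcal P_{(1+\epsilon)k}$ with $|g-P|\le e^{-Ak}|g|_\lambda$ on $|z|\le A$.*

(b) *For each $P\in\mathcal P_{(1-\epsilon)k}$ there is $g\in\mathcal H$ with $\sup_\Omega|g-P|^2+|g|_\lambda^2\le e^{-Ak}\|P\|^2$.*

PROOF. Put $R=\kappa_n^{1/2}\to\infty$, so that $\lambda=R^{-2k}$. By (8), $|g|\le k^{d/2}(eR)^k|g|_\lambda$ on $|z|\le R$. On $|z|\le A$, the Taylor remainder after degree $(1+\epsilon)k$ is at most $2(A/R)^{(1+\epsilon)k}$ times this bound. This gives (a).

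For (b), let $T$ be the Taylor polynomial of $e^{|x|^2/(2\omega^2)}$ of degree $\lfloor\epsilon k/2\rfloor$, and put $g=e^{-|x|^2/(2\omega^2)}TP$. On $\Omega$, $|g-P|\le(C/R^2)^{\epsilon k/4}|P|$. The coefficients of $TP$ have absolute sum at most $e^{Ck}\|P\|$. We have [Steinwart, Hush and Scovel (2006)]

$$J\Big(e^{-|x|^2/(2\omega^2)}\sum c_\alpha x^\alpha\Big)=(2\pi\omega^2)^{d/2}\sum\alpha!\,\omega^{2|\alpha|}|c_\alpha|^2.\tag{13}$$

Since $\alpha!\,\omega^{2|\alpha|}\le R^{2|\alpha|}$ for $|\alpha|\le k$, it follows that $|g|_\lambda^2\le e^{Ck}R^{d-\epsilon k}\|P\|^2$. □

**LEMMA 2.** (a) *Fix $A$. For $x_0\in\bar\Omega$ and $g\in\mathcal H$ there is $P\in\mathcal P_{Cq}$ with $|g-P|\le k^{d/2}e^{-q}|g|_\lambda$ on $|z-x_0|\le A\rho$.*

(b) *On $\Omega$ we have $K\le C(qk)^d$. On each compact subset of $\Omega$, $|g|+k^{-1}|\nabla g|\le Ck^{d/2}\|g\|_*$.*

(c) *If $1/2\le\tau\le1$ and $\operatorname{dist}(z,\tau\Omega)\le\delta\le\rho$, then*

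$$|g(z)|\le Ce^{C\sqrt{qk\delta}}\Big\{\sup_{\tau\Omega}|g|+k^{d/2}|g|_\lambda\Big\}.$$

PROOF. For $\kappa=\infty$, (a) follows from Lemma 1(a). Otherwise $L\le Cq$ and $\rho\le\kappa_n/2$. Then (8) gives $|g|\le k^{d/2}e^{Cq}|g|_\lambda$ on $|z-x_0|\le2A\rho$, and a Taylor polynomial will do.

For (b), apply (11) and (12) to $P$ on $x_0+\rho(\Omega-x_0)\subset\Omega$, and bound $\nabla(g-P)$ by Cauchy's estimate. For (c), apply (11) on $x_0+\rho(\tau\Omega-x_0)$, where $x_0$ is the point of $\tau\bar\Omega$ nearest to $z$. □

### The local frequency set

**LEMMA 3.** (a) *The function $U$ is plurisubharmonic and nonnegative, $U(\bar z)=U(z)$, and $U\le C|y|$ near each point of $\Omega$. Each $B(x)$ is compact and symmetric, and $\inf r>0$.*

(b) *Given $x_0\in\Omega$ and $\tau\in(0,1)$, there is a neighborhood of $x_0$ such that, for all $x,x'$ in it and all $y$,*

$$U(x+i\tau y)\le U(x'+iy).\tag{14}$$

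(c) *If $\kappa>0$, then $k^{-1}\log|g|\le U+o(1)$, uniformly on compact sets and over $\|g\|_*\le1$.*

PROOF. The case $\kappa=0$ is immediate, so let $\kappa>0$. The competing functions are locally uniformly bounded above, and the upper regularization of $U$ satisfies (5). For $\kappa=\infty$ this is the standard property of a nonpluripolar set [Klimek (1991), Chapter 5]. By (H), $U\le C|y|$ near points of $\Omega$. Hence the regularization itself competes, and so it equals $U$.

The functions $0$ and $U(\bar z)$ also compete. If $\kappa<\infty$, so does $|y|$, and then $r\ge1$. For $\kappa=\infty$, $\inf r$ is computed in the proof of Theorem 3(b). This proves (a).

By convexity, $U(\tau z+(1-\tau)a)$ competes for every $a\in\Omega$. Taking $a=(x-\tau x')/(1-\tau)$ gives (b).

If $\kappa<\infty$, Lemma 2(b) and (8) show that $(k^{-1}\log|g|-o(1))/(1+o(1))$ competes. If $\kappa=\infty$, the same holds with $g$ replaced by the polynomial of Lemma 1(a) and with denominator $1+\epsilon$. This gives (c). □

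The next two lemmas show that frequencies outside $kB(x)$ are suppressed and that those inside are reproduced.

**LEMMA 4.** *Each $g$ with $\|g\|_*\le1$ can be written as $g_1+g_2$, with $\|g_2\|=o(1)$ uniformly, so that the following holds. For each $x_0\in\Omega$ and $\eta\notin B(x_0)$ there is $c>0$ with*

$$\Big|\int_\Omega g_1\psi\,dx\Big|\le e^{-ck},\qquad \psi(x)=e_\eta(x)e^{-k|x-x_0|^2}.$$

PROOF. For $\kappa=0$, let $g_1$ be the part of $g$ with frequencies at most $(1+L^{-1/2})k$. Then $\int|g_2|^2\le e^{-2\sqrt L}$ and $\int|g_1|^2\le e^L=e^{o(k)}$. Both $\psi$ outside $\Omega$ and $\tilde\psi$ on the spectrum of $g_1$ are exponentially small in $L_2$, because $|\eta|>1$. The claim follows from Parseval's identity.

For $\kappa>0$, take $g_2=0$. There are $\epsilon>0$ and arbitrarily small $y'\ne0$ with $U(x_0+iy')\le\eta\cdot y'-3\epsilon|y'|$. Fix $\tau<1$ with $(1-\tau)|\eta|\le\epsilon$, and put $y=\tau y'$. By (14),

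$$U(x+iy)\le\eta\cdot y-2\epsilon|y|$$

for $x$ in a ball $|x-x_0|\le\delta$ that does not depend on $y'$. The integral outside this ball is $O(e^{-k\delta^2})$.

On each chord of the ball parallel to $y$, shift the contour by $iy$. By Lemma 3(c), the integrand is at most $\exp k\{-2\epsilon|y|+|y|^2+o(1)\}$ on the shifted chord. On the two vertical sides it is at most $\exp k\{C|y|-\delta^2+o(1)\}$. Both bounds are exponentially small if $y'$ is fixed and small enough. □

**LEMMA 5.** *Fix $\tau\in(0,1)$, $\epsilon>0$ and $\chi\in C_c^\infty(\mathbb R^d)$, and put $\Phi(z)=\tau U(\tau z)$. Uniformly over those $\eta$ for which*

$$\Phi(z)\ge|\eta\cdot y|+\epsilon|y|\tag{15}$$

*on a fixed complex neighborhood of $\operatorname{supp}\chi$, we have $\mathcal E(\chi e_\eta)=O(k^{-\infty}+e^{-cL})$.*

PROOF. If $\kappa=0$, then $|\eta|\le\tau^2$. Take for $g$ the part of $\chi e_\eta$ with frequencies at most $\tau k$. The error is $O(k^{-\infty})$, and $|g|_\lambda^2\le Ce^{-(1-\tau^2)L}$.

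Let $\kappa>0$. Extend $\chi$ to a smooth function supported in the given neighborhood, with $\bar\partial\chi=O(|y|^j)$ for every $j$. By (15), the form $\alpha=e^{ik\eta\cdot z}\bar\partial\chi$ satisfies $\sup|\alpha|e^{-k\Phi}=O(k^{-\infty})$. Since $\Phi$ is plurisubharmonic, Theorem 4.4.2 of Hörmander (1990) gives a solution of $\bar\partial u=\alpha$ with

$$\int|u|^2e^{-2k\Phi}(1+|z|^2)^{-2}\le\int|\alpha|^2e^{-2k\Phi}=O(k^{-\infty}).$$

We have $\Phi\le C|y|$ near $\bar\Omega$. So on each ball of radius $1/k$ centered in $\Omega$, both $\int|u|^2$ and $\sup|\bar\partial u|$ are $O(k^{-\infty})$. The interior estimate for $\bar\partial$ then gives $\sup_\Omega|u|=O(k^{-\infty})$. Hence $h=\chi e^{ik\eta\cdot z}-u$ is entire, and

$$\sup_\Omega|h-\chi e_\eta|=O(k^{-\infty}),\qquad \int|h|^2e^{-2k\Phi}(1+|z|^2)^{-2}\le C.$$

If $\kappa=\infty$, then $h$ is a polynomial of degree at most $\tau k+2$, and Lemma 1(b) finishes the proof.

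If $\kappa<\infty$, perform the construction with $\chi e^{|x|^2}$ in place of $\chi$, and put $g=he^{-z\cdot z}$, where $z\cdot z=\sum z_j^2$. By (5),

$$\lambda e^{-2|y|^2/\omega^2}|e^{-z\cdot z}|^2=e^{-2k(\kappa_n/4+|y|^2/\kappa_n)+2|y|^2-2|x|^2}\le e^{-ck}e^{-2k\Phi}(1+|z|^2)^{-2}.$$

Thus $|g|_\lambda^2=O(k^{-\infty})$ by (8). □

Suppose that $\eta$ is interior to $B(x_0)$. Placing $\eta$ inside a simplex with vertices in $B(x_0)$, and using symmetry, we get $U(x_0+iy)\ge|\eta\cdot y|+3\epsilon|y|$ for some $\epsilon>0$ and all small $y$. By (14), the set $\{(x,\eta):\eta\in\operatorname{int}B(x)\}$ is therefore open, and (15) holds near $x_0$ for $\tau$ close to 1. Put $\Omega_\eta=\{x:\eta\in\operatorname{int}B(x)\}$. A partition of unity now gives

$$\mathcal E(\chi e_\eta)=O(k^{-\infty}+e^{-cL})\qquad\text{for every }\chi\in C_c^\infty(\Omega_\eta).\tag{16}$$

### Bias and degrees of freedom

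**LEMMA 6.** (a) *If $L/\log k\to\infty$, then $\sup_{H^m(Q)}\mathcal E(f)\le(1+o(1))QMk^{-2m}$.*

(b) *Uniformly over all smoothing parameters $\lambda'\ge\lambda$ used in $\hat S$,*

$$\sup_{H^m(Q)}E\|\hat Sf-f\|^2\ge(1-o(1))QMk^{-2m}.$$

PROOF. (a) Fix $\tau<1$. By (14), $\Phi(z)\ge\tau^4r(\tau x_0)|y|$ near any $x_0\in\bar\Omega$. Choose finitely many points $x_j\in\bar\Omega$, and real $\chi_j\in C_c^\infty$ with small supports around them, so that:

- $\sum\chi_j^2=1$ on $\Omega$, and $\sum\chi_j^2\le1$ everywhere;
- $p\le p(x_j)/\tau$ on $\Omega\cap\operatorname{supp}\chi_j$;
- Lemma 5 applies to $\chi_j$ for $|\eta|\le r_j:=\tau^5r(\tau x_j)$.

Let $F$ extend $f$ as in the definition of $H^m(Q)$. Split $\chi_jF=F_j'+F_j''$ into frequencies below and above $kr_j$. On $\Omega$,

$$f=\sum\chi_jF_j'+\sum\chi_jF_j''.$$

Fourier inversion and Lemma 5 give $\mathcal E(\chi_jF_j')=O(k^{-\infty})$. By Cauchy–Schwarz,

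$$\mathcal E\Big(\sum\chi_jF_j''\Big)\le\Big\|\sum\chi_jF_j''\Big\|^2\le\tau^{-1}\sum p(x_j)\|F_j''\|_2^2,$$

where $\|\cdot\|_2$ is the norm of $L_2(\mathbb R^d)$.

Let $\Lambda$ be the Fourier multiplier $(1+|\xi|^{2m})^{1/2}$. By Young's inequality, the part of $\Lambda(\chi_jF)-\chi_j\Lambda F$ with frequencies above $kr_j$ has norm at most

$$\sqrt Q\int|\tilde\chi_j(\zeta)|\sup_{|\xi|>kr_j}\Big|\frac{\Lambda(\xi)}{\Lambda(\xi-\zeta)}-1\Big|\,d\zeta.$$

This tends to zero by dominated convergence. Hence $(kr_j)^m\|F_j''\|_2\le\|\chi_j\Lambda F\|_2+o(1)$. Since $\sum\|\chi_j\Lambda F\|_2^2\le Q$, we obtain

$$\limsup k^{2m}\sup_f\mathcal E(f)\le Q\tau^{-1}\max_jp(x_j)r_j^{-2m}.$$

Let $\tau\to1$ and use the uniform continuity of $p$.

For Remark 1, extend $f$ by its Taylor polynomials of degree $m-1$ at the endpoints, cut off outside the supports of the $\chi_j$, and use $F^{(m)}$ in place of $\Lambda F$.

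(b) Take $\psi$ as in Lemma 4, so that $\|\psi\|\asymp k^{-d/4}$. That lemma, the symmetry of $B(x_0)$ and the continuity of $p$ give $|\langle\psi,g\rangle|\le\delta_n\|\psi\|\|g\|_*$ for all $g$, with $\delta_n\to0$. Therefore

$$\|\psi-g\|^2\ge(1-\delta_n)\|\psi\|^2-\delta_n|g|_\lambda^2.$$

For $g=\hat S\psi$, (9) gives $E|g|_\lambda^2\le\|\psi\|^2$. So the squared bias at $\psi$ is at least $(1-2\delta_n)\|\psi\|^2$. Also

$$\|\psi\|^2/\|\Lambda\psi\|_2^2\sim p(x_0)(k|\eta|)^{-2m}.$$

The squared bias and the squared Sobolev norm are both additive over real and imaginary parts, so one of these parts, rescaled, is a suitable $f$. Finally, the infimum of $|\eta|$ outside $B(x_0)$ is $r(x_0)$. Take the supremum over $\eta$ and $x_0$. □

**LEMMA 7.** (a) *Let $\Omega'\subset\Omega$ be open. Suppose that operators $T_n$ on $L_2(p)$ satisfy $\|T_n(\chi e_\eta)-\chi e_\eta\|\to0$ for all $\eta$ and all $\chi\in C_c^\infty(\Omega'\cap\Omega_\eta)$. Then*

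$$\liminf k^{-d}\|T_n\|_{HS}^2\ge(2\pi)^{-d}\int_{\Omega'}|B(x)|\,dx.$$

(b) *We have $N<\infty$ and $\operatorname{tr}S\sim\operatorname{tr}S^2\sim Nk^d$. Moreover $N_\infty=1/d!$.*

PROOF. By Plancherel's theorem,

$$\|T_n\|_{HS}^2=(k/2\pi)^d\int\|T_n^*(p^{-1/2}e_\eta)\|^2\,d\eta.$$

Testing against $\chi e_\eta$ shows that the lower limit of the integrand is at least

$$\sup_\chi\Big|\int\chi p^{1/2}\Big|^2\Big/\|\chi\|^2=|\Omega'\cap\Omega_\eta|.$$

Fatou's lemma gives (a).

By (16), part (a) applies to $S$ with $\Omega'=\Omega$. Since $\operatorname{tr}S^2\le\operatorname{tr}S=\int Kp$, it remains to bound $\int Kp$ from above.

*The interior.* Fix $x_0\in\Omega$, and take $g$ with $\|g\|_*=1$ and $|g(x_0)|^2=K(x_0)$. Put

$$F_n(u)=k^{-d/2}(g1_\Omega)(x_0+u/k)\,e^{-|u|^2/k}.$$

Then $\limsup\|F_n\|_2^2\le1/p(x_0)$. By Lemma 2(b), every subsequence has a further subsequence converging locally uniformly, and weakly in $L_2$, to some $F$. By Lemma 4, outside $B(x_0)$ the transform $\tilde F_n$ is the sum of a term tending to zero pointwise and a term tending to zero in $L_2$. So $\tilde F$ is supported in $B(x_0)$, and $|F(0)|^2\le(2\pi)^{-d}|B(x_0)|\,\|F\|_2^2$. This proves

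$$\limsup k^{-d}K(x_0)p(x_0)\le(2\pi)^{-d}|B(x_0)|.$$

Since $k^{-d}K$ is bounded on compact sets, it now suffices to show that, for small $\delta$,

$$\limsup k^{-d}\int_{\Omega\setminus(1-\delta)\Omega}K\le C\sqrt\delta.\tag{17}$$

*The boundary, for $\kappa=0$.* Here $\rho\to0$, and the layer is covered by $C\delta\rho^{-d}$ sets $W=\Omega\cap\{|x-x_0|<\rho\}$. Let $K^W$ be the diagonal of the reproducing kernel of $\mathcal P_{Cq}$ in $L_2(W)$. Lemma 2(a) gives $K\le C(K^W+k^de^{-2q})$ on $W$. Hence $\int_WK\le Cq^d$, and (17) follows.

*The boundary, for $\kappa>0$.* Let $K_j$ be the diagonal of the reproducing kernel of $\mathcal P_j$ in $L_2(\Omega)$. Now $\rho$ is bounded below, so Lemma 2(a) gives $K\le C(K_j+1)$ for some $j\asymp k$.

Let $P_\alpha$ be orthonormal polynomials ordered by degree, and let $\nu$ be the outer normal. The divergence theorem gives

$$\int_{\partial\Omega}K_{2j}(\theta)\,\theta\cdot\nu\,d\theta=\sum_\alpha\int_\Omega\operatorname{div}(xP_\alpha^2)=\sum_\alpha(d+2\deg P_\alpha)\le Cj^{d+1}.\tag{18}$$

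Fix $\theta\in\partial\Omega$ and a linear function $l$ with $l(\theta)=1$ and $-C\le l\le1$ on $\Omega$. The Fejér kernel supplies a univariate polynomial $\varphi$ of degree at most $j$ with $\varphi(1)=1$ and $|\varphi(t)|\le C/\{1+j^2(1-t)\}$ on $[-C,1]$. For real $P\in\mathcal P_j$ with $\int_\Omega P^2=1$,

$$P(\tau\theta)^2\le K_{2j}(\theta)\int_\Omega P(\tau x)^2\varphi(l(x))^2\,dx.$$

Integrate over $\tau\in[1/2,1]$ and substitute $x'=\tau x$. Since $1-l(x')/\tau\ge\tau-l(x')\ge0$ for $x'\in\tau\Omega$, we get

$$\int_{1/2}^1P(\tau\theta)^2\,d\tau\le Cj^{-2}K_{2j}(\theta).$$

The reproducing kernel of univariate polynomials of degree $j$ on $[1/2,1]$ is at most $Cj(1-\tau)^{-1/2}$ at $\tau\in[3/4,1)$. Hence

$$K_j(\tau\theta)\le Cj^{-1}(1-\tau)^{-1/2}K_{2j}(\theta).$$

Integrating in polar coordinates and using (18) proves (17).

Finally, let $\kappa=\infty$. Lemma 1(b) gives $\operatorname{tr}S\ge(1-o(1))\dim\mathcal P_{(1-\epsilon)k}$. Lemma 1(a), applied in the definition of $K$, gives $\int Kp\le(1+o(1))\dim\mathcal P_{(1+\epsilon)k}$. Thus $N_\infty=1/d!$. □

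### Random design

The following is an inequality of the type of Coppersmith and Rivlin (1992). Put

$$h=\max\Big\{\frac1{qk},\ \sup_{x\in\Omega}\min_i|x-X_i|\Big\},\qquad [g]=\max_i|g(X_i)|+k^{d/2}|g|_\lambda.$$

**LEMMA 8.** *There are $c_0,C_0>0$ such that, if $kh\le c_0$ and $\delta=C_0qkh^2$, then every $g\in\mathcal H$ satisfies*

$$\sup_{(1-\delta)\Omega}|g|\le C[g],\qquad \sup_\Omega|g|\le e^{Cqkh}[g].$$

PROOF. We first prove a local statement. Let $g$ be entire, with $|g|\le A$ on the complex unit ball. Suppose that every real point of this ball is within $h'$ of a real point where $|g|\le a$. We claim that, for small $h'$,

$$|g(0)|\le2a+Ae^{-c/h'}.\tag{19}$$

Put $j=c_1/h'$ and $F=ge^{-jz\cdot z}$. We may assume $|g(0)|>Ae^{-j/4}$. The maximum $b$ of $|F|$ on the real unit ball is then attained at a point $x_1$ with $|x_1|\le1/2$, and $|F|\le e^{2j}b$ on the complex ball. By (H) and Cauchy's estimate, $|\nabla F|\le Cjb$ at real points with $|x|\le5/8$. If $c_1$ is small, $|F|\ge b/2$ at all real points within $h'$ of $x_1$. Hence $|g(0)|\le b\le2a$, proving (19).

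Apply (19) on the balls of radius $c\delta$ centered in $(1-\delta)\Omega$, whose real points lie in $\Omega$. Note that $\delta=C_0(kh)^2\rho$. With $b_1=\sup_{(1-\delta)\Omega}|g|$, Lemma 2(c) gives

$$b_1\le2[g]+C\exp\{(C\sqrt{C_0}-cC_0)qkh\}\,(b_1+[g]).$$

Since $qkh\ge1$, the factor multiplying $b_1+[g]$ is at most $1/2$ for large $C_0$. Then choose $c_0$ so that $\delta/\rho$ is small. This proves the first bound, and Lemma 2(c) gives the second. □

**LEMMA 9.** *If $k^d\le n^{1-\beta}$, then $V\ge(1-o(1))\sigma^2Nk^d/n$. If $\omega$ is bounded and $(qk)^d\le n^{1-\beta}$, then*

$$E\|\hat f-f\|^2\le(1+o(1))\{\mathcal E(f)+\sigma^2Nk^d/n\},$$

*uniformly over bounded subsets of $L_a(\Omega)$, for any $a>2$.*

PROOF. Suppose first that $(qk)^d\le n^{1-\beta}$. We use the operator decomposition of Caponnetto and De Vito (2007). Put

$$v_x=(\Sigma+\lambda)^{-1/2}G(\cdot-x),\qquad D=\Sigma(\Sigma+\lambda)^{-1},\qquad \Delta=n^{-1}\sum v_{X_i}\otimes v_{X_i}-D.$$

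Then $J(v_x)=K(x)\le\bar K:=Cn^{1-\beta}$, and $D$ has the same nonzero eigenvalues as $S$. Bernstein's inequality with intrinsic dimension [Minsker (2017)] gives

$$P(\|\Delta\|>\epsilon)\le C\operatorname{tr}D\,\exp(-cn\epsilon^2/\bar K),\qquad \epsilon=n^{-\beta/4}.$$

So the event $\mathcal G=\{\|\Delta\|\le\epsilon\}$ fails with probability $O(n^{-\infty})$.

On $\mathcal G$, the trace in (10) equals

$$\operatorname{tr}\{D(I+\Delta)^{-1}(D+\Delta)(I+\Delta)^{-1}\}=\operatorname{tr}S^2+O(\epsilon)\operatorname{tr}S\sim Nk^d.$$

This proves the lower bound on $V$ in the present case.

With $u=f-Sf$, the normal equations give

$$\hat Sf-Sf=(\Sigma+\lambda)^{-1/2}(I+\Delta)^{-1}\zeta,\qquad \zeta=n^{-1}\sum u(X_i)v_{X_i}-E\{u(X_1)v_{X_1}\}.$$

Here $EJ(\zeta)\le\bar K\|u\|^2/n$ and $\|u\|^2\le\mathcal E(f)$. Hence $E1_{\mathcal G}\|\hat Sf-f\|^2\le(1+o(1))\mathcal E(f)$.

To handle the complement of $\mathcal G$, let

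$$\Theta=\sup_g\frac{\|g\|^2}{\|g\|_n^2+|g|_\lambda^2}.$$

By (9), $\|\hat f\|^2\le\Theta\,n^{-1}\sum Y_i^2$. Lemma 8 gives $\Theta\le Cne^{Cqkh}$ if $kh\le c_0$. Otherwise use $\Theta\le Ce^L$ and $L\le Cq\log n$, which holds because $\omega$ is bounded. In either case $\Theta\le n^{Cqkh}$. A covering argument gives

$$P(qkh>t)\le Cn\exp(-cn^\beta t^d),\qquad t\ge1.$$

So each moment of $\Theta$ is bounded by a power of $n$. By Hölder's inequality, the complement of $\mathcal G$ contributes $O(n^{-\infty})$ to the risk. This proves the upper bound.

It remains to bound $V$ from below when only $k^d\le n^{1-\beta}$ is assumed. By the preceding case with $\beta/2$, we may suppose that $q\ge n^{\beta/(2d)}$. The error in (16) is then $O(n^{-\infty})$, and the event $\mathcal G'=\{kh\le n^{-\beta/(2d)}\}$ has probability tending to 1.

Fix an open $\Omega'$ with compact closure in $\Omega$, and put $T_nf=1_{\Omega'}E(1_{\mathcal G'}\hat Sf)$. This operator has kernel $1_{\Omega'}(x)E\{1_{\mathcal G'}a_1(x)\mid X_1=x'\}$. By Jensen's inequality, $V\ge\sigma^2\|T_n\|_{HS}^2/n$.

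Let $\phi=\chi e_\eta$ be as in Lemma 7(a). By (9), $w=\hat S\phi-S\phi$ satisfies

$$E(\|w\|_n^2+|w|_\lambda^2)\le\mathcal E(\phi)=O(n^{-\infty}).$$

The first bound of Lemma 8 then gives $E1_{\mathcal G'}\sup_{\Omega'}|w|\to0$. Hence $\|T_n\phi-\phi\|\to0$. Apply Lemma 7(a) and let $\Omega'$ increase to $\Omega$. □

**PROOF OF THEOREM 1.** Combine Lemmas 6 and 9. By Sobolev embedding, $H^m(Q)$ is bounded in $L_a(\Omega)$ for some $a>2$. □

### Optimal tuning

In the next lemma no type is assumed.

**LEMMA 10.** *Suppose $R_n(\lambda_n,\omega_n)=O(s^{-2m})$ along a sequence of values of $n$. Then $\liminf\omega_ns/\sqrt{\log n}>0$. Along a subsequence, $(\lambda_n,\omega_n)$ has a type and a resolution, with $k/s\to t\in(0,\infty)$.*

PROOF. For the first claim, suppose that $\omega s/\sqrt{\log n}\to0$ along a subsequence. Fix a nonzero $f=F|_\Omega\in H^m(Q)$, where $\tilde F$ is smooth and supported in the unit ball. Put $g=\hat Sf=\hat\Sigma(\hat\Sigma+\lambda)^{-1}F$. Then $J(g)\le J(F)\le C$. Since $E\|g-f\|^2\to0$, also $EJ(g)\ge c$. By (9), $\lambda EJ(g)\le\|f\|^2$, so $\lambda\le C$.

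We first show that $n\omega^d\ge c$. Any interpolant $u$ of $F$ at the design points has $J(g)\le J(u)$. In the space with bandwidth $2\omega$, let $\Pi$ be the orthogonal projection onto the span of the $n$ kernels centered at the design points. For $|\xi|\le1/\omega$, the function $u=e^{-i\xi\cdot x}\Pi(e^{i\xi\cdot x}F)$ is an interpolant, and

$$J(u)\le e\,J_{2\omega}(\Pi(e^{i\xi\cdot x}F)).$$

For each unit vector $\varphi$ of that space, Young's inequality gives

$$\int_{|\xi|\le1/\omega}|\langle e^{i\xi\cdot x}F,\varphi\rangle_{2\omega}|^2\,d\xi\le C.$$

Summing over an orthonormal basis of the range of $\Pi$ and averaging over $\xi$, we obtain $J(g)\le Cn\omega^d$. Hence $n\omega^d\ge c$.

Consequently $E\hat\Sigma^2\preceq\Sigma^2+G(0)\Sigma/n\preceq C\Sigma$. By convexity,

$$t(t+\lambda)^{-2}\ge A^{-3}t(3A-2\lambda-2t)\qquad(t\ge0,\ A>0).$$

Taking $A$ large and using (10), we get $V\ge c\operatorname{tr}\Sigma^2/n\ge c/(n\omega^d)$. Therefore $\omega\ge c/s$.

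The normal equations give

$$\lambda J(g)\le\lambda\langle g,F\rangle_{\mathcal H}=\langle f-g,f\rangle+\langle F-g,(\hat\Sigma-\Sigma)F\rangle_{\mathcal H}.$$

Since $EJ((\hat\Sigma-\Sigma)F)\le G(0)\|f\|^2/n\le Cs^{-2m}$, it follows that $\lambda\le Cs^{-m}$.

Now raise $\lambda$ to $n^{-c}$, which can only decrease $V$. The new sequence has type $0$, and its resolution satisfies $k/s\to\infty$ and $k\le Cs\sqrt{\log n}$. Lemma 9 gives $s^{2m}V\to\infty$, a contradiction.

For the second claim, pass to a subsequence with $\omega^2s\to\gamma$. Define $\lambda_n(t)$ by (4) with $k=ts$ and $\kappa=\gamma t$. By the first claim, this sequence has type $\gamma t$.

- If $\lambda_n\ge\lambda_n(t)$, Lemma 6(b) gives $s^{2m}R_n\ge(1-o(1))QM_{\gamma t}t^{-2m}$. This bound tends to infinity as $t\to0$. Indeed, (H) on a ball of radius $c\kappa$ gives $r_\kappa(0)\le C$ for $\kappa\le1$.
- If $\lambda_n\le\lambda_n(t)$, Lemma 9 and the monotonicity of $V$ give $s^{2m}R_n\ge(1-o(1))\sigma^2N_{\gamma t}t^d$. This bound tends to infinity with $t$, since $N_\kappa\ge N_0$ for finite $\kappa$.

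Thus $\lambda_n=\lambda_n(t_n)$ with $t_n$ in a compact subset of $(0,\infty)$. □

**PROOF OF THEOREM 2.** Lemma 10 and (6) give (a) and the lower bound in (c). For (b), apply Theorem 1 with $k=ts$. Its conditions hold because $q\le k$ and $s^{2d}=n^{2d/(2m+d)}$ in the first case, and because $q\le C(\omega s)^2$ in the second. For the upper bound in (c), take $k=ts$ and

$$\omega=\frac{\log n}s\quad(\kappa=0),\qquad \omega^2=\frac\kappa{ts}\quad(0<\kappa<\infty),\qquad \omega=1\quad(\kappa=\infty).\tag{20}$$

Then optimize over $t$ and $\kappa$. □

**PROOF OF THEOREM 3.** For constant $p$,

$$\Gamma(\kappa)=\frac{\int_\Omega|B(x)|\,dx}{v_d|\Omega|(\inf r)^d}.\tag{21}$$

*Part (b).* Let $V_0(w)=\log|w+\sqrt{w^2-1}|$ be the Green function of $[-1,1]$, and let $2R=\operatorname{diam}\Omega$. For each unit vector $\theta$ there is $b\in\mathbb R$ such that $V_0((\theta\cdot z-b)/R)$ competes in the definition of $U_\infty$. Since $V_0(w)\ge\operatorname{arsinh}|\operatorname{Im}w|$, we get $r\ge1/R$.

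Conversely, restrict $U_\infty$ to the complex line through a segment in $\Omega$ of length $2R'$. Comparison with $V_0$ gives $r\le1/R'$ at the midpoint. Hence $\inf r=1/R$. Together with $N_\infty=1/d!$, this proves (b).

*Part (c).* We solve the obstacle problem explicitly. The parametrization is of the kind used for matrix models by Kazakov, Kostov and Nekrasov (1999). Let $Z$ be Jacobi's zeta function, and put

$$A=\frac{\mathbf K}{\mathbf K-\mathbf E},\qquad v=\frac{\pi}{\mathbf K-\mathbf E},\qquad z(u)=AZ(u)\operatorname{ns}u.$$

The function $z$ is even and holomorphic for $|\operatorname{Im}u|<2\mathbf K'$. It satisfies $z(u+2\mathbf K)=-z(u)$ and $z(0)=1$. For real $t$, the quarter-period formulas give $\operatorname{ns}(t-i\mathbf K')=\mu\operatorname{sn}t$ and

$$z(t-i\mathbf K')=A\mu\{Z(t)\operatorname{sn}t+\operatorname{cn}t\operatorname{dn}t\}+\tfrac i2\mu v\operatorname{sn}t.\tag{22}$$

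On $(-\mathbf K,\mathbf K)$ the real part is positive and the imaginary part is increasing. So (22) is a Jordan curve, symmetric about both axes. Let $\mathcal D$ be its interior. It contains $[-1,1]$, because $A\mu>1$.

The real axis is mapped into itself. By the argument principle, $z$ is therefore injective on the cylinder $-\mathbf K'<\operatorname{Im}u<0$, $u$ modulo $4\mathbf K$. Injectivity and evenness force $z$ to decrease from $1$ to $-1$ on $[0,2\mathbf K]$. Thus the cylinder is mapped conformally onto $\mathcal D\setminus[-1,1]$, with $(0,2\mathbf K)$ going to the upper side of the slit.

Define

$$W(z(u))=v\operatorname{Im}\int_{\mathbf K}^uz'(t)\operatorname{ns}t\,dt.$$

The integrand is holomorphic on the closed cylinder and real on the real axis. So $W$ is single-valued and harmonic, vanishes on $[-1,1]$, and satisfies $W_x-iW_y=-iv\operatorname{ns}u$. By (22), $\nabla W=\nabla y^2$ on $\partial\mathcal D$. Hence $W=\ell+y^2$ there, for a constant $\ell$, and $W(\bar z)=W(z)$.

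In the upper half of $\mathcal D$, the function $W_y-2y$ is harmonic. It vanishes on the boundary, except on $(-1,1)$, where it equals $v\operatorname{ns}u>0$. Near $\pm1$ it is $O(|z\mp1|^{-1/2})$. By the Phragmén–Lindelöf principle it is nonnegative. Integrating along vertical segments gives $W\le\ell+y^2$ in $\mathcal D$, and $\ell>0$. The minimum principle gives $W\ge0$.

Extend $W$ by $\ell+y^2$ outside $\mathcal D$. The extension is $C^1$ across $\partial\mathcal D$, and it is subharmonic. By the maximum principle in $\mathcal D\setminus[-1,1]$, it dominates every subharmonic function that is at most $\ell+y^2$ everywhere and at most $0$ on $\Omega$. Therefore

$$W=\kappa U_\kappa,\qquad \kappa^2=4\ell,\qquad r_\kappa(z(u))=(v/\kappa)\operatorname{ns}u\quad(0<u<2\mathbf K).\tag{23}$$

Since $AZ'=1-A\mu^2\operatorname{sn}^2$, we have

$$2z'\operatorname{ns}=A(Z\operatorname{ns}^2)'+\operatorname{ns}^2-A\mu^2.\tag{24}$$

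Integrating (24) from $\mathbf K$ to $\mathbf K-i\mathbf K'$, where $y=\mu v/2$, gives $\ell=(v/2)(A\mu^2\mathbf K'-\mathbf E')$. This is the first equation of (7). Its right side is continuous in $\mu$ and tends to $\infty$ and $0$ as $\mu\to0$ and $\mu\to1$. So every $\kappa$ occurs. It occurs only once, since $\kappa r_\kappa(0)=\pi/(\mathbf K-\mathbf E)$ is strictly monotone in $\mu$.

By (21) and (23), $\Gamma=-\frac12\int_0^{2\mathbf K}z'\operatorname{ns}$. The integrand has period $2\mathbf K$, so we may shift the path to $\operatorname{Im}u=-\mathbf K'$. There (24) gives $\Gamma=\{A\mu^2\mathbf K-(\mathbf K-\mathbf E)\}/2$, which is the second equation of (7).

*Part (a).* Let $I$ be the projection of $\Omega$ on the first axis, and let $U^I$ and $r^I$ be the univariate functions for $I$. Then $U(z)\ge U^I(z_1)$, so $B(x)$ contains $(r^I(x_1),0,\dots,0)$. By (23) and scaling, or by the formula for $V_0$, $r^I$ tends to infinity at the ends of $I$.

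Each $B(x)$ is convex and contains the ball of radius $\inf r$. On an open set of $x$ it therefore has strictly larger volume than that ball, and (21) gives $\Gamma(\kappa)>1$. Lemma 10 and (6) now give the lower bound and the necessity of $\omega^2s\to0$. The first choice in (20) attains $C^*$ for every $m>0$. □

**PROOF OF THEOREM 4.** Theorem 1 with $k=n^{(1-\beta)/(2d)}$ and small $\beta$ gives the upper bound.

For the lower bound, let $\lambda$ have resolution $k=n^{(1+\beta)/(2d)}$, with $0<\beta<1$. By Lemma 6(b), larger smoothing parameters have risk at least $ck^{-2m}$. By monotonicity of $V$, it suffices to show that $V\to\infty$ at $\lambda$. The mechanism is the instability of polynomial least squares; compare Cohen, Davenport and Leviatan (2013).

Let $l$ be affine, with $0\le l\le1$ on $\bar\Omega$ and with $l$ vanishing there only at one vertex. Put $\delta=n^{-1/d}$. With probability at least $c$, all $l(X_i)\ge\delta$ and $kh\le c_0$.

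Let $P$ be the Chebyshev polynomial of degree $\lfloor k/2\rfloor$ for the interval $[\delta,1]$, evaluated at $l$. On the event above,

$$\|P\|_n\le1,\qquad cn^{-1}\exp(cn^{\beta/(2d)})\le\|P\|^2\le e^{Ck},$$

and $\Theta\le e^{Ck}$ by Lemma 8. Lemma 1(b) with large $A$, together with (9), now gives $\|\hat SP-P\|\le1$. By Cauchy–Schwarz,

$$n^{-1}\sum\|a_i\|^2\ge\|\hat SP\|^2/\|P\|_n^2.$$

So $V$ grows faster than every power of $n$. □

**PROOF OF THEOREM 5.** Both classes are bounded in the supremum norm, by (8) and (11). We may therefore apply Lemma 9 with $\kappa=\infty$.

For $H_\omega^\infty(Q)$, take $\lambda=1/n$. Then $k\sim k_n$ and $\mathcal E(f)\le Q/n$. For $A_\alpha(Q)$, take $k=(1+3\epsilon)k_n$. For small $\epsilon$, Lemma 1(b) applied to the best approximation of degree $\lfloor(1-\epsilon)k\rfloor$ gives $\mathcal E(f)=o(1/n)$. Letting $\epsilon\to0$ slowly proves the upper bounds.

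For the lower bounds, put $j=\lfloor(1-\epsilon)k_n\rfloor$. The class $A_\alpha(Q)$ contains a ball of radius $n^{-1/2+\epsilon/4}$ in $\mathcal P_j$. By (13), $J(g)\le e^{j\log j+Cj}\|g\|^2$ on $e^{-|x|^2/(2\omega^2)}\mathcal P_j$. So $H_\omega^\infty(Q)$ contains a ball of the same radius in that space.

In coordinates orthonormal in $L_2(p)$, each ball contains a cube of side $n^{-1/2+\epsilon/8}$. The Fisher information for each coordinate is $n/\sigma^2$. The van Trees inequality [Gill and Levit (1995)], with a smooth product prior on the cube, bounds the Bayes risk below by $(1-o(1))\sigma^2\dim\mathcal P_j/n$. Let $\epsilon\to0$. □

**PROOF OF THEOREM 6.** This is the usual argument for sample splitting; see Györfi, Kohler, Krzyżak and Walk (2002), Chapter 7. The class $H^m(Q)$ is uniformly bounded, so truncation does not increase the loss for large $n$.

Condition on the training sample. For a candidate $g$, put $b_g=\|g-f\|^2$ and

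$$\xi_g=\{Y-g(X)\}^2-\{Y-f(X)\}^2.$$

Since $|g-f|\le2\log n$, for $|t|\le c/\log^2n$ we have

$$Ee^{t\xi_g}=E\exp\{(t+2\sigma^2t^2)(g-f)^2(X)\}\le\exp\{(t+Ct^2\log^2n)b_g\}.$$

Take $\epsilon=1/\log n$ and $t=\pm c\epsilon/\log^2n$. There are $O(\log^4n)$ candidates, so the validation means $\bar\xi_g$ satisfy

$$E\max_g\{|\bar\xi_g-b_g|-\epsilon b_g\}=O(n^{-1}\log^5n).$$

Since $\hat f^*$ minimizes $\bar\xi_g$, it follows that

$$E\|\hat f^*-f\|^2\le(1+o(1))\min_gE\|g-f\|^2+O(n^{-1}\log^5n).$$

For each $\kappa$ and $t$, the grid matches the values of $\omega$ and $L$ from (20) up to factors $1+o(1)$. Such factors preserve the type and change the resolution by a factor $1+o(1)$. The training sample has size $(1-o(1))n$. Theorems 1 and 2(c) complete the proof. □
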